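# Which minor-closed modulators yield polynomial kernels when a star is forbidden?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A blocking set of a graph is a vertex set contained in no optimal solution. Bougeret and Sau [IPEC 2017] used a bound on the size of minimal blocking sets to kernelize Vertex Cover parameterized by a treedepth modulator. Such a bound was later shown to characterize the minor-closed classes whose modulators give polynomial kernels for this problem. Greilhuber and Sharma [MFCS 2026] conjectured the same characterization for $d$-Component Order Connectivity, for every $d$.

We prove their conjecture as part of a more general dichotomy. Fix a finite family of connected graphs containing a star, forbidden as minors, topological minors, subgraphs, or induced subgraphs, and assume that $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. The vertex deletion problem has a polynomial kernel parameterized by a modulator to a minor-closed class $\mathcal C$ if and only if minimal blocking sets remain bounded when any fixed number of vertices is added to the graphs of $\mathcal C$. For subgraphs and induced subgraphs no vertices need to be added, which also settles Cluster Vertex Deletion and Claw-Free Vertex Deletion. For minors the added vertices are necessary.

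## 1 Introduction

**Motivation.** A *modulator* of a graph $G$ to a class $\mathcal C$ is a set $X$ with $G-X\in\mathcal C$. We write $\Pi/\mathcal C$ for the problem $\Pi$ parameterized by the size of a given modulator. A main goal of structural kernelization is to determine, for a fixed $\Pi$, all the classes for which $\Pi/\mathcal C$ has a polynomial kernel.

Building on work of Jansen and Bodlaender [17], Bougeret and Sau [7] obtained such a kernel for Vertex Cover when $\mathcal C$ has bounded treedepth. Their key idea is that whenever a subset of $X$ forces an extra cost in a part of $G-X$, a *chunk* of constant size already does so. Conflicts can then be recorded as hyperedges on $X$. Later work produced the following picture for minor-closed classes, where all negative results assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$.

- Vertex Cover has a polynomial kernel exactly when $\mathcal C$ has bounded minimal blocking sets, or equivalently bounded bridge-depth [5].
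- Let $\mathcal F$ consist of biconnected graphs on at least three vertices, one of them planar. Then $\mathcal F$-Minor Deletion has a polynomial kernel exactly when $\mathcal C$ has bounded elimination distance to the $\mathcal F$-minor-free graphs [4, 9]. Some further families obey the same criterion [4].
- For connected forbidden minors and classes closed under disjoint union, unbounded minimal blocking sets exclude polynomial kernels [13, 14, 16]. The converse fails for Feedback Vertex Set [13].

A basic problem outside these dichotomies is $d$-Component Order Connectivity ($d$-COC), in which every component left after the deletion must have at most $d$ vertices. For $d\ge2$, it has a polynomial kernel when $\mathcal C$ has bounded treedepth [18], pathwidth one, or maximum degree two [15]. It has none when $\mathcal C$ is the class of forests [11, 14]. Greilhuber and Sharma [15] conjectured that, for every $d$ and every minor-closed $\mathcal C$, a polynomial kernel exists if and only if $\mathcal C$ has bounded minimal blocking sets. More generally, Ghazy, Greilhuber and Hartmann [13] ask which notion of blocking set, if any, governs minor deletion problems.

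**Our results.** We prove the conjecture, and we identify the right notion whenever one of the forbidden graphs is a star. Let $\mathcal C^{+a}$ be the class of graphs having a modulator to $\mathcal C$ of size at most $a$. Call $\mathcal C$ *apex-bounded* if, for every $a$, the minimal blocking sets of the graphs in $\mathcal C^{+a}$ have bounded size. Our main result, Theorem 6, states that a minor-closed class yields a polynomial kernel if and only if it is apex-bounded.

The kernel is given in Section 3. We keep the chunks and hyperedges of [7], but the induction on treedepth used there is not available. Instead, we cut $G-X$ into polynomially many pieces in which conflicts are bounded by a constant. We then show that some optimal solution leaves no edge between the pieces and $X$, so that each piece can be described by hyperedges. This second step is the main difficulty. It combines blocking sets with Simon's factorization theorem [22]. A different algebraic argument was used for caterpillars in [15].

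The lower bound is given in Section 4. The reductions of [13, 14, 16] use many copies of a blocking set as clause gadgets. We cannot copy the added vertices, so we use a single blocking set as an instance selector, as was done with a clique in [3].

In Section 5 we show that, for forbidden subgraphs and induced subgraphs, a minor-closed class with bounded minimal blocking sets is apex-bounded. This proves the conjecture (Corollary 1). It also gives polynomial kernels for treedepth modulators, which fail to exist for many other forbidden subgraphs [6]. Finally, we show that the added vertices are needed for forbidden minors, and that "minor-closed" cannot be weakened to "subgraph-closed".

## 2 Preliminaries

**Graphs.** Graphs are finite and simple, and every class contains the graph with no vertices. We write $[n]=\{1,\dots,n\}$, $N(W)$ for the open neighborhood of $W$, and $N_R(W)=N(W)\cap R$. A class is *hereditary* if it is closed under vertex deletion. MSO denotes monadic second-order logic with vertex and edge sets.

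By results of Robertson and Seymour [21], a minor-closed class is MSO-definable and recognizable in polynomial time, and it has bounded pathwidth unless it contains all forests. If $\mathcal C$ is hereditary or minor-closed, then so is $\mathcal C^{+a}$.

**Star problems.** Fix a finite family $\mathcal F$ of connected graphs, each with at least $3$ and at most $h$ vertices, one of which is a star. Fix also one of the relations minor, topological minor, subgraph, and induced subgraph. A graph is *free* if it contains no member of $\mathcal F$ under this relation. A *solution* of $G$ is a set $D$ such that $G-D$ is free. We write $\mathsf{opt}(G)$ for the minimum size of a solution, and $\mathsf{opt}(W)$ for $\mathsf{opt}(G[W])$.

The problem $\Pi$ of deciding whether $\mathsf{opt}(G)\le k$ is called a *star problem*. It is *local* if the relation is subgraph or induced subgraph. Allowing $K_2\in\mathcal F$ would only add Vertex Cover, which is settled in [5]. Every star problem has the following properties.

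- **(P1)** Induced subgraphs and disjoint unions of free graphs are free.
- **(P2)** Freeness is MSO-definable and decidable in polynomial time [21], and $\Pi$ is NP-complete [20].
- **(P3)** There is an $s\ge2$ such that $K_{1,s-1}$ is free and $K_{1,s}$ is not.
- **(P4)** If $\Pi$ is local, every non-free graph has a connected non-free induced subgraph on at most $h$ vertices. Otherwise, all subgraphs of free graphs are free.

For $d\ge2$, the problem $d$-COC is a local star problem: forbid the trees on $d+1$ vertices as subgraphs.

**Definition 1.** The *conflict* of $Y\subseteq V(G)$ is
$$\mathsf{conf}_G(Y)=|Y|+\mathsf{opt}(G-Y)-\mathsf{opt}(G).$$
The set $Y$ is *blocking* if its conflict is positive. We denote by $\beta(\mathcal C)$ the supremum of the sizes of the inclusion-minimal blocking sets of graphs in $\mathcal C$. Thus $\mathcal C$ is *apex-bounded* if $\beta(\mathcal C^{+a})<\infty$ for every $a\ge0$.

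We abbreviate $\mathsf{conf}_{G[W]}(Y\cap W)$ to $\mathsf{conf}_W(Y)$. Conflicts are monotone in $Y$, because $|Y|+\mathsf{opt}(G-Y)$ is the minimum size of a solution containing $Y$. They are additive over components, so a minimal blocking set lies in one component. For disjoint $Y_0,Y_1$ we have
$$\mathsf{conf}_G(Y_0\cup Y_1)=\mathsf{conf}_G(Y_0)+\mathsf{conf}_{G-Y_0}(Y_1).\tag{1}$$

**Parameterized complexity.** An instance of $\Pi/\mathcal C$ is a triple $(G,X,k)$ with $G-X\in\mathcal C$. A *polynomial kernel* is a polynomial-time algorithm that returns an equivalent instance of size polynomial in $|X|$. See [12] for background.

**Some tools.** In a *$b$-boundaried graph*, some vertices, forming the *boundary*, carry distinct labels from $[b]$. If $P$ and $O$ use the same labels, then $P\oplus O$ is obtained from their disjoint union by identifying equally labeled vertices. Two boundaried graphs $P,P'$ have the same *type for a class $\mathcal Q$* if they use the same labels and $P\oplus O\in\mathcal Q\Leftrightarrow P'\oplus O\in\mathcal Q$ for every $O$. When no class is specified, types refer to the free graphs.

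**Theorem 1 ([1, 8]).** *For an MSO-definable class and fixed $b$, there are finitely many types, and each is MSO-definable. Moreover, fix an MSO formula $\varphi(D)$ and an integer $j$. Given a vertex-colored graph of bounded treewidth and vertex sets $A_1,\dots,A_j$, one can list in polynomial time the vectors $(|D\cap A_1|,\dots,|D\cap A_j|)$ realized by the sets $D$ satisfying $\varphi$.*

In particular, optima and conflicts are computable in polynomial time on graphs of bounded treewidth.

Let $P$ be a $b$-boundaried graph with boundary $B$. Its *signature* consists of its label set and of all pairs $(\tau,e)$, with $0\le e\le b$, for which some $D\subseteq V(P)$ satisfies $|D\setminus B|=\mathsf{opt}(P-B)+e$ and leaves a graph $P-D$ of type $\tau$. There are finitely many signatures, and we fix one *representative* graph for each. The signature of $P$ determines that of $P-B'$ for every $B'\subseteq B$. The next lemma is the usual finite integer index argument [2].

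**Lemma 1.** *The number $\mathsf{opt}(P\oplus O)-\mathsf{opt}(P-B)$ depends only on $O$ and on the signature of $P$.*

*Proof.* An optimal solution of $P\oplus O$ has at least $\mathsf{opt}(P-B)$ vertices in $P-B$. It has at most $\mathsf{opt}(P-B)+b$ there, as otherwise we could replace its part in $P$ by $B$ and an optimal solution of $P-B$. So the number in question is the minimum of $e+|D'|$, over the pairs $(\tau,e)$ of the signature and the sets $D'\subseteq V(O)$ such that $O-D'$ completes the type $\tau$ to a free graph. ∎

We use two standard facts, both found in [12].

- The *sunflower lemma*: among $N$ sets of size at most a constant $p$, one can find in polynomial time $\Omega(N^{1/p})$ distinct sets with a common pairwise intersection, called the *core*, provided that the $N$ sets are distinct.
- The *LCA closure*: closing a set of nodes of a rooted tree under least common ancestors at most doubles its size. Each component left by deleting the closed set has at most two neighbors in it.

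We also need a consequence of the factorization forest theorem, and the complementary witness lemma.

**Theorem 2 ([22]).** *For every finite semigroup there is an $\varepsilon>0$ such that every word over it of sufficiently large length $N$ contains at least $N^\varepsilon$ consecutive nonempty factors that all have the same idempotent product.*

**Theorem 3 ([10]).** *Let $L$ be a language and let $t(n)$ be polynomially bounded. Suppose that a co-nondeterministic polynomial-time algorithm decides whether one of $t(n)$ given strings of length at most $n$ belongs to $L$, while sending $O(t(n)\log t(n))$ bits to an oracle of unbounded power. Then $L\in\mathrm{coNP/poly}$.*

## 3 A polynomial kernel for apex-bounded classes of bounded pathwidth

In this section $\Pi$ is a star problem and $\mathcal C$ is a hereditary apex-bounded class of pathwidth at most $w$. The input is $(G,X,k)$, and we set
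$$R=V(G)\setminus X,\qquad x=|X|,\qquad c=2(w+1),\qquad \Delta=(s-1)(w+1).$$
We may assume that $x\ge2$. Hidden constants depend only on $\Pi$ and $\mathcal C$.

Given a solution $D$, a vertex of $R\setminus D$ is *exposed* if it has a neighbor in $X\setminus D$. Since $G[R]$ is $(w+1)$-colorable and $G-D$ has no induced $K_{1,s}$, we have the following.

**Observation 1.** *Every vertex outside a solution $D$ has at most $\Delta$ neighbors in $R\setminus D$. In particular, at most $\Delta x$ vertices are exposed.*

### 3.1 Decomposing into pieces with small conflicts

**Lemma 2.** *Suppose that all minimal blocking sets of all induced subgraphs of $H$ have size at most $\delta$. For every $Y\subseteq V(H)$ and $e\ge0$, there is $Y'\subseteq Y$ with $|Y'|\le(e+1)\delta$ and $\mathsf{conf}_H(Y')\ge\min\{\mathsf{conf}_H(Y),e+1\}$.*

*Proof.* Start with $Y'=\emptyset$. If $\mathsf{conf}_H(Y')<\mathsf{conf}_H(Y)$, then $Y\setminus Y'$ is blocking in $H-Y'$ by (1). Adding a minimal blocking subset of it to $Y'$ raises the conflict. At most $e+1$ such steps are needed. ∎

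Apex-boundedness allows us to apply this bound in the presence of an arbitrary outside graph.

**Lemma 3.** *There is a constant $g$ with the following property. Let $H=P\oplus O$, where $P$ is $c$-boundaried with boundary $B$ and $P-B\in\mathcal C$. Then every $Y\subseteq V(P)\setminus B$ has a subset $Y'$ with $|Y'|\le g$ and $\mathsf{conf}_H(Y')\ge\min\{\mathsf{conf}_H(Y),4c+1\}$.*

*Proof.* By Lemma 1, replacing $O$ by its representative changes the conflict of no subset of $Y$. After this replacement $H\in\mathcal C^{+a}$, where $a$ is the largest order of a representative. Apply Lemma 2 with $\delta=\beta(\mathcal C^{+a})$. ∎

Adapting [7, 17], we call a subset of $X$ of size at most $g$, possibly empty, a *chunk*. If $Y\subseteq N(S)$ for some $S\subseteq X$, then the set $Y'$ of Lemma 3 lies in $N(T)$ for a chunk $T\subseteq S$.

**Lemma 4.** *Given $U\subseteq R$, one can compute in polynomial time a set $Z$ with $U\subseteq Z\subseteq R$ and a partition $\mathcal W$ of $R\setminus Z$ such that:*

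1. *$|Z|+|\mathcal W|=O(|U|)+x^{O(1)}$;*
2. *$N_R(W)\subseteq Z$ and $|N_R(W)|\le c$ for every $W\in\mathcal W$;*
3. *for every optimal solution $D$ of $G$ and every $W\in\mathcal W$, we have $\mathsf{conf}_W(N(X\setminus D))\le c$ and $|D\cap W|\le\mathsf{opt}(W)+2c$.*

*Proof.* Compute a rooted binary tree decomposition of $G[R]$ of width at most $w$. We consider the polynomially many subtrees that are joined to the rest of the tree by at most two edges. The *interior* of such a subtree is the set of vertices that appear only in its bags. An interior has at most $c$ neighbors in $R$, and disjoint subtrees have disjoint, non-adjacent interiors.

For a chunk $T$, call such a subtree *$T$-heavy* if its interior $W$ satisfies $\mathsf{conf}_W(N(T))>c$. Repeatedly pick a $T$-heavy subtree whose top node is deepest, and discard all subtrees containing that node. This gives $m_T$ disjoint $T$-heavy subtrees, and $m_T$ nodes meeting all $T$-heavy subtrees.

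Suppose that $T\subseteq X\setminus D$ for an optimal solution $D$. Let $W_1,\dots,W_{m_T}$ be the interiors found, and let $W_0$ be what remains of $R$ after deleting them and their neighbors. By (P1),
$$|D|\le x+c\,m_T+\sum_{i\ge0}\mathsf{opt}(W_i).$$
For all but at most $\Delta x$ indices $i\ge1$, the set $W_i$ has no exposed vertex, and so $D$ contains $N(T)\cap W_i$. Hence
$$|D|\ge(m_T-\Delta x)(c+1)+\sum_{i\ge0}\mathsf{opt}(W_i).$$
It follows that $m_T\le x+\Delta x(c+1)$.

For each chunk satisfying this last inequality, select its $m_T$ nodes. For each $u\in U$, select a node whose bag contains $u$. Take the LCA closure of the selected nodes, and let $Z$ be the union of its bags. Let $\mathcal W$ consist of the nonempty interiors of the remaining components of the tree. Items 1 and 2 follow.

Let $D$ be optimal and $W\in\mathcal W$. No chunk $T\subseteq X\setminus D$ has $\mathsf{conf}_W(N(T))>c$. Lemma 3, with an empty boundary, gives $\mathsf{conf}_W(N(X\setminus D))\le c$. Thus $G[W]$ has a solution $F\supseteq N(X\setminus D)\cap W$ of size at most $\mathsf{opt}(W)+c$. By (P1), the set $(D\setminus W)\cup N_R(W)\cup F$ is a solution of $G$. The optimality of $D$ gives the remaining inequality. ∎

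### 3.2 Confining the exposed vertices

Each solution has few exposed vertices, but different solutions may expose different ones. Call $U\subseteq R$ *safe* if some optimal solution of $G$ has all its exposed vertices in $U$.

**Lemma 5.** *A safe set of size $x^{O(1)}$ can be computed in polynomial time.*

*Proof.* Apply Lemma 4 to the empty set to obtain $Z$ and $\mathcal W$, and start with the safe set $U=R$. It suffices to find a safe proper subset of $U$ whenever $|U\cap W|$ exceeds a suitable polynomial in $x$ for some $W\in\mathcal W$. Fix such a $W$.

*Cuts.* Take a path decomposition of $G[W]$ of width at most $w$ in which each bag introduces one new vertex. Among the bags that introduce a vertex of $U$, find a large sunflower, with core $A$, and discard its first bag. Remove $A$ from its other bags and call the resulting sets *cuts*. They are pairwise disjoint, and each contains the vertex of $U$ introduced by its bag. Label each cut injectively from $[w+1]$, and put
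$$P=G[W\setminus A],\qquad X^+=X\cup N_R(W)\cup A .$$
All neighbors of $V(P)$ lie in $X^+$, and $|X^+|\le x+2c$. Each cut separates $P$ into a *left side* and a *right side*, which contain the earlier and the later cuts, respectively. The *segment* between two cuts consists of both cuts and all vertices between them.

Call a solution of $P$ *cheap* if its size is at most $\mathsf{opt}(P)+3c$. By Lemma 4, every optimal solution of $G$ restricts to a cheap one. If $I\subseteq V(P)$ has at most $c$ neighbors in $P$, then $\mathsf{opt}(P)\le\mathsf{opt}(I)+\mathsf{opt}(P-I-N(I))+c$. Hence every cheap $F$ satisfies
$$\mathsf{opt}(I)\le|F\cap I|\le\mathsf{opt}(I)+4c.\tag{2}$$

*States and traces.* Let $Q$ be a cut with left side $L$. The *state* of a cheap solution $F$ at $Q$ consists of the types of $P[L\cup Q]-F$ and $P-L-F$, both with boundary $Q\setminus F$, and of the integer $|F\cap L|-\mathsf{opt}(L)$. By (2), the number of states is bounded by a constant.

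Two cheap solutions $F_1,F_2$ with the same state at $Q$ can be *spliced*: take $F_1$ on $L$ and $F_2$ elsewhere. Indeed, they agree on $Q$, since types record labels. Replacing one side by a graph of the same type preserves freeness, and it also preserves the type of every larger side. The integer in the state ensures that sizes are preserved. So the result is cheap, has the states of $F_1$ up to $Q$, and has those of $F_2$ from $Q$ on.

The *trace* of $F$ between cuts $Q<Q'$ is a triple $(\sigma,\tau,\sigma')$. Here $\sigma$ and $\sigma'$ are the states of $F$ at $Q$ and $Q'$. The entry $\tau$ is the type of the segment minus $F$, with boundary $(Q\cup Q')\setminus F$, the labels of $Q'$ being shifted by $w+1$. On triples with compatible label sets, define
$$(\sigma,\tau,\sigma')(\sigma',\tau',\sigma'')=(\sigma,\tau\tau',\sigma''),$$
where $\tau\tau'$ is the type obtained by gluing along the middle boundary and forgetting its labels. This is well defined by the definition of types. The product is undefined when the middle states differ.

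The sets of such triples form a semigroup of constant size under elementwise multiplication. Let $\mathcal E(Q,Q')$ be the set of traces of all cheap solutions between $Q$ and $Q'$. It is computable by Theorem 1, and splicing gives
$$\mathcal E(Q,Q'')=\mathcal E(Q,Q')\,\mathcal E(Q',Q'')\qquad\text{for }Q<Q'<Q''.$$
By Theorem 2, there are cuts $Q_0<\dots<Q_m$, with $m\ge|U\cap W|^{\Omega(1)}$, and a set $\mathcal E=\mathcal E\mathcal E$ such that
$$\mathcal E(Q_i,Q_j)=\mathcal E\qquad\text{for all }i<j.\tag{3}$$
They are found by computing, for each idempotent $\mathcal E$, a longest path in an acyclic digraph on the cuts. We write $V[i,j]$ for the segment between $Q_i$ and $Q_j$, and $\mathrm{tr}_F(i,j)$ for the trace of $F$ on it. The segments $V[i-1,i]$ are called *blocks*. A vertex lies in at most two blocks.

*The rule.* Let $\mathcal T$ be the family of subsets of $X^+$ of size at most $g$. Set
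$$q=|\mathcal E|,\qquad K=2\Delta|X^+|,\qquad\lambda=\max\{h,2g+1\},\qquad n=q^2|\mathcal T|(K+1)+1,$$
$$\ell_0=(K+1)\lambda+1,\qquad \ell_r=(3n+3)^r\ell_0\quad(1\le r\le q).$$
All these numbers are $x^{O(1)}$. We choose the polynomial threshold on $|U\cap W|$ so that $m\ge(3n+2)\ell_q$.

For $T\in\mathcal T$ and $\theta\in\mathcal E$, call $V[i,j]$ *$(T,\theta)$-passable* if there is a cheap $F\supseteq N(T)\cap V[i,j]$ such that
$$\theta=\xi\cdot\mathrm{tr}_F(i,j)\cdot\zeta\qquad\text{for some }\xi,\zeta\in\mathcal E.$$
This can be tested by Theorem 1. Put $J_r(i)=V[i-\ell_r,i+\ell_r]$. An index $i$ with $\ell_q\le i<(3n+1)\ell_q$ is *marked* if, for some $0\le r<q$, $T\in\mathcal T$ and $\theta\in\mathcal E$,

- $J_r(i)$ is not $(T,\theta)$-passable, and
- at most $K$ of the segments $J_r(i-3u\ell_r)$, $u\in[n]$, are not $(T,\theta)$-passable.

**Reduction Rule.** Choose an unmarked index $i$ in this range and replace $U$ by $U\setminus Q_i$.

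*The rule applies.* Fix $(r,T,\theta)$. The range splits into arithmetic progressions with $n$ terms and difference $3\ell_r$. In each of them this triple marks at most $K+1$ terms, since otherwise the last marked term would violate the second condition. So the fraction of marked indices is at most $q^2|\mathcal T|(K+1)/n<1$. As every cut meets $U$, the rule shrinks $U$.

*The rule is safe.* Let $D$ be an optimal solution whose exposed vertices lie in $U$, and put $S=X^+\setminus D$. We write $\mathrm{tr}_D$ for the traces of $D\cap V(P)$. Call a segment *clean* if $D$ contains all its vertices in $N(S)$. By Observation 1, at most $K$ blocks are not clean. Hence any $\ell_0-1$ consecutive blocks include $\lambda$ consecutive clean ones. We can therefore choose

- for each $0\le r\le q$, an index $j_r$ with $i-\ell_r+\lambda\le j_r\le i-\ell_r+\ell_0$ such that $V[j_r-\lambda,j_r]$ is clean;
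- an index $i^+$ with $i+\lambda<i^+\le i+\ell_0$ such that $V[i^+-\lambda,i^+]$ is clean.

Two of the $q+1$ traces $\mathrm{tr}_D(j_r,i^+)$ are equal, say for $r<r'$. Note that $j_{r'}\le i-(3n+2)\ell_r$. With $\theta=\mathrm{tr}_D(j_{r'},j_r)$ we get
$$\theta\cdot\mathrm{tr}_D(j_r,i^+)=\mathrm{tr}_D(j_r,i^+).\tag{4}$$
Define
$$i^-=j_r-\lambda,\qquad I=V[i^-,i^+]\setminus(Q_{i^-}\cup Q_{i^+}),\qquad Y=N(S)\cap I.$$
Then $Q_i\subseteq I$. We will modify $D$ so that it contains $Y$.

**Claim 1.** *The segment $J_r(i)$ is $(T,\theta)$-passable for every $T\in\mathcal T$ with $T\subseteq S$.*

The segments $J_r(i-3u\ell_r)$, $u\in[n]$, are disjoint and lie strictly between $Q_{j_{r'}}$ and $Q_{j_r}$. All but at most $K$ of them are clean, and $D$ shows that the clean ones are $(T,\theta)$-passable. The claim follows because $i$ is unmarked.

**Claim 2.** *Every $Y'\subseteq Y$ with $|Y'|\le g$ is contained in a cheap solution $F'$ with $\mathrm{tr}_{F'}(i^-,i^+)=\mathrm{tr}_D(i^-,i^+)$.*

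Choose $T\subseteq S$ with $|T|\le g$ and $Y'\subseteq N(T)$. Let $F$ witness Claim 1 for $T$. Since $Y'$ meets at most $2g<\lambda$ blocks, it avoids a block $V[p-1,p]$ with $i^-<p\le j_r$ and a block $V[p'-1,p']$ with $i^+-\lambda<p'\le i^+$.

Put $f=\mathrm{tr}_F(p,p'-1)$. As $V[p,p'-1]\subseteq J_r(i)$ and $\mathcal E\mathcal E=\mathcal E$, we have $\theta=\xi f\zeta$ for some $\xi,\zeta\in\mathcal E$. By (4),
$$\mathrm{tr}_D(p-1,i^+)=\big(\mathrm{tr}_D(p-1,j_r)\,\xi\big)\cdot f\cdot\big(\zeta\,\mathrm{tr}_D(j_r,p')\big)\cdot\mathrm{tr}_D(p',i^+),$$
where the last factor is omitted if $p'=i^+$. The two factors in large parentheses belong to $\mathcal E$. By (3), they are the traces of cheap solutions $F_1$ on $V[p-1,p]$ and $F_2$ on $V[p'-1,p']$.

Splice $D,F_1,F,F_2,D$, in this order, at the cuts $Q_{p-1},Q_p,Q_{p'-1},Q_{p'}$. The result $F'$ has the required trace. The vertices of $Y'$ between the two chosen blocks belong to $F$. The other vertices of $Y'$ lie in the two clean end segments, where $F'$ follows $D$. This proves the claim.

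Now let $H$ be obtained from $G-(D\setminus I)$ by removing all edges between $I$ and $S$.

**Claim 3.** *The set $D\cap I$ is a solution of $H$.*

If $\Pi$ is not local, this holds by (P4), as $H-D$ is a subgraph of $G-D$. If $\Pi$ is local, suppose that $H-D$ has a connected non-free induced subgraph on at most $h$ vertices. It is not an induced subgraph of $G-D$, so it contains both ends $z\in I$ and $z'\in S$ of a removed edge. The vertex $z$ lies in neither clean end segment. Hence every path from $z$ to $z'$ in $H$ meets at least $\lambda+1>h$ disjoint cuts. This contradiction proves the claim.

In $H$, the set $I$ is attached to the rest of the graph only through $(Q_{i^-}\cup Q_{i^+})\setminus D$, which has at most $c$ vertices. For $F'$ as in Claim 2, equality of the traces shows that $F'\cap I$ is also a solution of $H$, and that $|F'\cap I|=|D\cap I|$. So every subset of $Y$ of size at most $g$ has conflict at most $|D\cap I|-\mathsf{opt}(H)$ in $H$. This number is at most $4c$, by (2) and because $\mathsf{opt}(H)\ge\mathsf{opt}(I)$. By Lemma 3, the graph $H$ has a solution $D'\supseteq Y$ with $|D'|\le|D\cap I|$.

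Let $D^*=(D\setminus I)\cup D'$. Every removed edge has an end in $Y$, so $G-D^*=H-D'$. Thus $D^*$ is an optimal solution of $G$. It has no exposed vertex in $I$, and each of its other exposed vertices is exposed for $D$. Therefore $U\setminus Q_i$ is safe. ∎

### 3.3 Deducing a polynomial kernel for $\Pi/\mathcal C$

As in [7], we pass through a problem annotated with hyperedges. A *pattern* for a labeled set $B$ is a pair $(P,e)$, where $P$ is a $c$-boundaried representative with boundary $B$ and $e$ is an integer with $0\le e+\mathsf{opt}(P-B)\le c$. The number of patterns is bounded by a constant.

> **Annotated $\Pi$**
>
> **Instance:** A graph $G_0$ on $X\uplus Z$; sets $B_1,\dots,B_m\subseteq Z$, each labeled injectively from $[c]$; a set $\mathcal H_{j,\pi}$ of chunks (the *hyperedges*) for each $j$ and each pattern $\pi$ for $B_j$; an integer $k'$.
>
> **Question:** Are there a set $S\subseteq X$ and patterns $\pi_j=(P_j,e_j)$ such that $S$ contains no hyperedge of any $\mathcal H_{j,\pi_j}$, and
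> $$|X\setminus S|+\sum_j e_j+\mathsf{opt}(G')\le k'\ ?$$
> Here $G'$ is obtained from $G_0[S\cup Z]$ by gluing each $P_j$ along $B_j$.

**Lemma 6.** *One can compute in polynomial time an instance of Annotated $\Pi$ of size $x^{O(1)}$ that is equivalent to $(G,X,k)$.*

*Proof.* Compute a safe set $U$ by Lemma 5, and apply Lemma 4 to it. Put $G_0=G[X\cup Z]$ and $k'=k-\sum_{W\in\mathcal W}\mathsf{opt}(W)$. For $W\in\mathcal W$, let $B_W=N_R(W)$, and let $G_W$ be the graph $G[W\cup B_W]$ with boundary $B_W$.

For a pattern $\pi=(P,e)$, a set $Y\subseteq W$ and a boundaried graph $O$, consider the inequality
$$|Y|+\mathsf{opt}\big((G_W-Y)\oplus O\big)\le\mathsf{opt}(W)+e+\mathsf{opt}(P\oplus O).\tag{5}$$
Its left side is monotone in $Y$. By Lemma 1, it holds for all $O$ as soon as it holds for all representatives. We put a chunk $T$ in $\mathcal H_{W,\pi}$ if $\mathsf{conf}_W(N(T))>c$, or if (5) fails for $Y=N(T)\cap W$ and some $O$. This can be decided in polynomial time.

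*Size of the output.* There are $x^{O(1)}$ vertices, pieces and chunks. The quantity compared with $k'$ has absolute value $x^{O(1)}$, so $k'$ can be truncated accordingly.

*Equivalence of the output.* For $S\subseteq X$, put $Y_W=N(S)\cap W$ and $G_S=G[S\cup R]-\bigcup_W Y_W$. The graph $G_S$ is $G_0[S\cup Z]$ with the graphs $G_W-Y_W$ glued to it. Moreover,
$$\mathsf{opt}(G)\le|X\setminus S|+\sum_W|Y_W|+\mathsf{opt}(G_S).\tag{6}$$

Suppose that $\mathsf{opt}(G)\le k$. Take an optimal solution $D$ whose exposed vertices lie in $U\subseteq Z$, and put $S=X\setminus D$. Then $D$ contains every $Y_W$, so (6) is an equality. For each $W$, let $P$ be the representative of $G_W-Y_W$, and let $e=\mathsf{conf}_W(Y_W)-\mathsf{opt}(P-B_W)$. This is a pattern by Lemma 4. By Lemma 1, (5) is an equality for $Y_W$ and every $O$. By monotonicity, $S$ contains no hyperedge of the chosen patterns. Replacing the pieces one at a time shows that the annotated instance is positive.

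Conversely, let $S$ and some patterns satisfy the annotated instance, and fix $W$. Lemma 3 gives $\mathsf{conf}_W(Y_W)\le c$. Deleting $B_W$ then shows that $\mathsf{conf}_{G_W\oplus O}(Y_W)\le2c$ for every $O$. By Lemma 3 again, this conflict is attained by $N(T)\cap W$ for some chunk $T\subseteq S$. As $T$ is not a hyperedge, (5) holds for $Y_W$ and $O$. Applying (5) to the pieces one at a time bounds the right side of (6) by $k$. ∎

Annotated $\Pi$ is in NP, so it reduces in polynomial time to the NP-complete problem $\Pi$. Taking the whole vertex set of the resulting graph as its modulator, we obtain the main result of this section.

**Theorem 4.** *If $\Pi$ is a star problem and $\mathcal C$ is a hereditary apex-bounded class of bounded pathwidth, then $\Pi/\mathcal C$ has a polynomial kernel.*

## 4 Excluding polynomial kernels for classes that are not apex-bounded

We first deal with forests, by a construction in the spirit of [11, 14].

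**Lemma 7.** *For every star problem, trees have arbitrarily large minimal blocking sets.*

*Proof.* For each $j\in[t]$, take three disjoint copies of $K_{1,s}$, with centers $a_j,c_j,b_j$ and respective distinguished leaves $a'_j,c'_j,b'_j$. Make $c'_j$ adjacent to $a'_j$, to $b'_j$, and to $s-2$ new leaves. Add the edges $b_ja_{j+1}$ for $j<t$. The result is a tree with $\mathsf{opt}\ge3t$. Let $Y=\{a_1,c_1,\dots,c_t,b_t\}$.

For $0\le i\le t+1$, delete $\{a_j,c_j,b'_j\}$ for $j<i$, delete $\{a_j,c'_j,b_j\}$ for $j=i$, and delete $\{a'_j,c_j,b_j\}$ for $j>i$. Only isolated vertices and copies of $K_{1,s-1}$ remain. Hence $\mathsf{opt}=3t$, and every proper subset of $Y$ lies in an optimal solution.

Suppose that an optimal solution $D$ contains $Y$. It has one vertex in each of the $3t$ stars and no other vertex. If $a_j\in D$, then $a'_j,c'_j\notin D$, and so $b'_j\in D$ by (P3). Then $b_j$ survives with $s-1$ leaves, which forces $a_{j+1}\in D$ when $j<t$. Starting from $a_1\in D$, we reach $b_t\notin D$, a contradiction. ∎

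To serve as an instance selector, a blocking set must lie in a graph of polynomial size.

**Lemma 8.** *Let $\mathcal Q$ be a minor-closed class of bounded treewidth with $\beta(\mathcal Q)=\infty$. For every $t\ge1$, some graph of $\mathcal Q$ with $O(t)$ vertices has a minimal blocking set of size $t$.*

*Proof.* If $Y$ is a minimal blocking set of $M$ and $Y_0\subsetneq Y$, then $Y\setminus Y_0$ is a minimal blocking set of $M-Y_0$, by (1). So there is a graph $M\in\mathcal Q$ with a minimal blocking set $Y$ of size exactly $t$. Choose one with fewest vertices.

In a binary tree decomposition of $M$ of bounded width, select a bag for each vertex of $Y$ and take the LCA closure. This gives a set $Z\supseteq Y$ of size $O(t)$, and a partition of $V(M)\setminus Z$ into $O(t)$ sets $W$, each having a bounded number of neighbors, all in $Z$.

View $M[W\cup N(W)]$ as a graph with boundary $N(W)$. Replace it by any graph with the same signature and the same type for $\mathcal Q$. This preserves membership in $\mathcal Q$ and, by Lemma 1, the conflict of every subset of $Y$. There are finitely many signatures and types, so the minimality of $M$ bounds each $|W|$ by a constant. ∎

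**Theorem 5.** *Let $\Pi$ be a star problem and let $\mathcal C$ be a minor-closed class that is not apex-bounded. Then $\Pi/\mathcal C$ has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

*Proof.* If $\mathcal C$ contains all forests, we replace it by the class of forests, using Lemma 7. So we may assume that $\mathcal C$ has bounded treewidth. Fix $a$ with $\beta(\mathcal C^{+a})=\infty$. Let $H_1,\dots,H_t$ be instances of 3-Coloring, padded with isolated vertices to have vertex set $[n]$.

Define a graph $\Lambda$ as follows. For each $i\in[n]$, take a triangle $\{v_{i,\alpha}:\alpha\in[3]\}$. For each pair $i<i'$, take a clique $\{p_{i,i',\alpha,\alpha'}:\alpha,\alpha'\in[3]\}$. Join $p_{i,i',\alpha,\alpha'}$ to every $v_{i,\gamma}$ with $\gamma\ne\alpha$ and to every $v_{i',\gamma}$ with $\gamma\ne\alpha'$. The maximum independent sets of $\Lambda$ take one vertex from each of these triangles and cliques, and they correspond to the maps $[n]\to[3]$. Let
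$$C_j=\{p_{i,i',\alpha,\alpha}: ii'\in E(H_j),\ \alpha\in[3]\}.$$
Then $H_j$ is 3-colorable if and only if some minimum vertex cover of $\Lambda$ contains $C_j$. A minimum vertex cover has size $\kappa=2n+8\binom n2$. Obtain $\Lambda^*$ by attaching $s-1$ leaves to each vertex of $\Lambda$.

Let $M\in\mathcal C^{+a}$ and $Y=\{y_1,\dots,y_t\}$ be given by Lemma 8. Let $G$ be the disjoint union of $\Lambda^*$ and $M$, together with all edges between $y_j$ and $C_j$ for $j\in[t]$. Set $k=\kappa+\mathsf{opt}(M)$.

*The OR-equivalence.* If $H_j$ is 3-colorable, delete a minimum vertex cover of $\Lambda$ containing $C_j$, and an optimal solution of $M$ containing $Y\setminus\{y_j\}$. What remains is a disjoint union of isolated vertices, copies of $K_{1,s-1}$, and a free graph.

Conversely, let $D$ be a solution of size at most $k$. Let $C$ be the set of vertices $v$ of $\Lambda$ such that $D$ contains $v$ or one of its leaves. By (P3), a vertex of $\Lambda$ outside $C$ has no neighbor in $G-D$ other than its leaves. Hence $C$ is a vertex cover of $\Lambda$. The budget forces $C$ to be minimum and $D\cap V(M)$ to be optimal for $M$. As $Y$ is blocking, some $y_j$ is not in $D$. Then $C_j\subseteq C$, and $H_j$ is 3-colorable.

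*Size of the parameter.* The set $V(\Lambda^*)$ and at most $a$ vertices of $M$ form a modulator of size $O(n^2)$. A polynomial kernel would therefore produce $O(n^\rho)$ bits, for a constant integer $\rho\ge1$. Take $t=n^\rho$.

*Finding the selector.* As in [19], we use co-nondeterminism. Guess $M$, its modulator and $Y$. Verify their properties in polynomial time, and accept if the verification fails. Otherwise build $G$, send its kernel to the oracle, and return the answer. Some guess is valid, so all computation paths accept if and only if some $H_j$ is 3-colorable. By Theorem 3, 3-Coloring is in $\mathrm{coNP/poly}$. ∎

A minor-closed apex-bounded class excludes a forest by Lemma 7, and so it has bounded pathwidth. Theorems 4 and 5 now give our main result.

**Theorem 6.** *Let $\Pi$ be a star problem and let $\mathcal C$ be a minor-closed class. Assuming $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, the problem $\Pi/\mathcal C$ has a polynomial kernel if and only if $\mathcal C$ is apex-bounded.*

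## 5 Removing the apices for local problems

For local problems, a bound on ordinary blocking sets is enough.

**Lemma 9.** *Let $\Pi$ be a local star problem, and let $\mathcal C$ be a hereditary class of bounded treewidth with $\beta(\mathcal C)<\infty$. Then $\mathcal C$ is apex-bounded.*

*Proof.* Fix $a$ and put $p=(a+1)\max\{1,\beta(\mathcal C)\}$. Let $P=G-A\in\mathcal C$ with $|A|\le a$. Suppose that $G$ has a minimal blocking set $Y$ that is sufficiently large in terms of $a$, $\Pi$ and $\mathcal C$. For each $y\in Y$, choose an optimal solution $D_y\supseteq Y\setminus\{y\}$. Keep only indices $y$ for which $A\setminus D_y$ is one and the same set $B$. The sets $D_y\setminus A$ are then solutions of $P$ of a common size $r\le\mathsf{opt}(P)+a$.

Let $L_y$ be the set of vertices at distance at most $h$ from $B$ in $G-D_y$. This graph has bounded chromatic number and no induced $K_{1,s}$, so it has bounded degree. Hence $|L_y|$ is bounded. By the pigeonhole principle or the sunflower lemma, we can keep exactly $p+1$ indices whose sets $L_y$ have a common pairwise intersection $L$.

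Let $Y^*$ be the set of vertices of $P$ that belong to all but at most one of the kept solutions. Any $p$ vertices of $Y^*$ lie in a common kept solution. By Lemma 2, the graph $P$ has a solution $F\supseteq Y^*$ of size at most $r$. Put $D=F\cup(A\setminus B)$. Then $|D|\le\mathsf{opt}(G)$. Also $Y\subseteq D$, since each vertex of $Y$ is missing from at most one kept solution.

We claim that a vertex $v$ at distance $i\le h$ from $B$ in $G-D$ is at distance at most $i$ from $B$ in every kept graph $G-D_y$. This is clear for $i=0$. For $i>0$, let $u$ precede $v$ on a shortest path, and apply induction to $u$. Since $v\notin Y^*$, the vertex $v$ survives in at least two kept graphs. It then belongs to two sets $L_y$, and hence to $L$. So $v$ survives in all kept graphs, and the claim follows.

A connected induced subgraph of $G-D$ on at most $h$ vertices either avoids $B$ and lies in $P-F$, or meets $B$ and lies in every kept $G-D_y$. In both cases it is free. By (P4), $D$ is an optimal solution containing $Y$, a contradiction. ∎

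If $\mathcal C$ is minor-closed and $\beta(\mathcal C)<\infty$, then $\mathcal C$ has bounded pathwidth by Lemma 7. Lemma 9 and Theorem 6 therefore give the following.

**Theorem 7.** *Let $\Pi$ be a local star problem and let $\mathcal C$ be a minor-closed class. Assuming $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, the problem $\Pi/\mathcal C$ has a polynomial kernel if and only if $\beta(\mathcal C)<\infty$.*

The theorem covers vertex deletion to cluster graphs, to claw-free graphs, and to line graphs. Together with the case $d=1$ from [5], it proves the conjecture of Greilhuber and Sharma.

**Corollary 1.** *Assume that $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. For every $d\ge1$ and every minor-closed class $\mathcal C$, the problem $d$-COC$/\mathcal C$ has a polynomial kernel if and only if $\mathcal C$ has bounded minimal blocking sets for $d$-COC.*

We also obtain kernels for concrete parameters. Put $\mathcal C_0=\mathcal C$, and let $\mathcal C_\eta$ be the class of graphs all of whose components lie in $\mathcal C_{\eta-1}^{+1}$.

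**Corollary 2.** *Let $\Pi$ be a local star problem, and let $\mathcal C$ be a hereditary class of bounded pathwidth with $\beta(\mathcal C)<\infty$. Then $\Pi/\mathcal C_\eta$ has a polynomial kernel for every $\eta$.*

*Proof.* Each $\mathcal C_\eta$ is hereditary and has bounded pathwidth. A minimal blocking set lies in one component, so $\beta(\mathcal C_\eta)\le\beta(\mathcal C_{\eta-1}^{+1})$. By induction and Lemma 9, $\mathcal C_\eta$ is apex-bounded, and Theorem 4 applies. ∎

When $\mathcal C$ contains only the graph with no vertices, $\mathcal C_\eta$ is the class of graphs of treedepth at most $\eta$. For $d$-COC we may also start from the caterpillar forests, whose minimal blocking sets have size at most two [15].

We end with two limits. First, Theorem 7 does not extend to forbidden minors.

**Proposition 1.** *Let $\Pi$ forbid the minors $K_3$ and $K_{1,3}$, and let $\mathcal C$ be the class of caterpillar forests. Then $\beta(\mathcal C)\le2$ and $\beta(\mathcal C^{+1})=\infty$. Hence $\Pi/\mathcal C$ has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

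*Proof.* Attach a leaf to every third vertex of a cycle of length $3t$. This graph lies in $\mathcal C^{+1}$ and has $t$ disjoint claws. Its $t$ leaves do not form a solution, but exchanging any one of them for its neighbor gives a solution. So they form a minimal blocking set.

In a caterpillar, a set is a solution if its deletion leaves maximum degree at most two. The *position* of a spine vertex is the vertex itself, and that of any other vertex is its neighbor on the spine. In a solution, a vertex can always be exchanged for its position. In particular, the vertices of an optimal solution have distinct positions.

Suppose that $Y$ is a minimal blocking set with $|Y|\ge3$. Any two of its vertices lie in an optimal solution, so their positions differ. Let $D_1$ and $D_2$ be optimal solutions containing all of $Y$ except its rightmost and its leftmost vertex, respectively. Let $y$ be any other vertex of $Y$, with position $v$. Exchanging $y$ for $v$ shows that both solutions are optimal on the part to the left of $v$ and on the part to its right.

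The left part of $D_1$, the vertex $y$, and the right part of $D_2$ thus form a set of optimal size containing $Y$. It is not a solution, and only $v$ can have degree above two after its deletion. Comparing with the degrees of $v$ under $D_1$ and $D_2$, we see that $y$ is one of exactly two leaves at position $v$, that $D_1$ contains the right spine neighbor of $v$, and that $D_2$ contains the left one. But then the left part of $D_2$ and the right part of $D_1$ form a smaller solution, a contradiction. ∎

Second, pathwidth cannot be replaced by treewidth in Theorem 4, and Theorems 6 and 7 fail for subgraph-closed classes.

**Proposition 2.** *Let $\Pi$ forbid the subgraph $K_{1,4}$. There is an apex-bounded class $\mathcal C$ of forests, closed under subgraphs and disjoint unions, such that $\Pi/\mathcal C$ has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

*Proof.* Let $\mathcal C$ consist of the forests of maximum degree at most four in which the vertices of degree four have disjoint closed neighborhoods. The optimal solutions are the sets formed by one vertex from each such neighborhood. So $\beta(\mathcal C)\le2$, and Lemma 9 applies.

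We use $\Lambda^*$, $\kappa$ and $C_1,\dots,C_t$ from the proof of Theorem 5, repeating instances so that $t=2^\ell$. Take a complete binary tree with leaves $1,\dots,t$. For each node $\nu$, create a copy of $K_{1,4}$ with distinguished leaves $u_\nu$ and $z_\nu$. Join $z_\nu$ to $u_\mu$ for each child $\mu$ of $\nu$. This graph is in $\mathcal C$. The modulator consists of

- $\Lambda^*$, with $C_j$ joined to $z_j$ for each leaf $j$;
- a vertex $x_i$ for each $0\le i<\ell$, joined to all $z_\nu$ with $\nu$ at depth $i$;
- a copy of $K_{1,3}$ whose center is joined to $u_{\mathrm{root}}$.

It has size $O(n^2+\log t)$. Set $k=\kappa+2t-1$.

Suppose that $H_j$ is 3-colorable. Delete a minimum vertex cover of $\Lambda$ containing $C_j$. Delete $u_\nu$ for the nodes on the path from the root to $j$, and $z_\nu$ for all other nodes. All remaining degrees are at most three.

Conversely, a solution of size at most $k$ has $\kappa$ vertices in $\Lambda^*$, one in the star of each node, and no other vertex. So it contains $u_{\mathrm{root}}$. If it contains $u_\nu$ for an internal node $\nu$ at depth $i$, then $z_\nu$, the center of its star, and $x_i$ all survive. Hence it contains $u_\mu$ for a child $\mu$. We reach a leaf $j$ for which $z_j$ survives, and $H_j$ is 3-colorable as before. Theorem 3 completes the proof. ∎

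## 6 Concluding remarks and further research

We determined the minor-closed classes that yield polynomial kernels for every star problem, and in particular for $d$-COC. Our kernels are deterministic, but they rely on finite sets of types and representatives that we did not construct, and their degree is very large. For caterpillars, the kernel of [15] has only $O(|X|^4)$ vertices. It is natural to ask how the best degree depends on $\beta(\mathcal C)$.

For Vertex Cover, bounded blocking sets have a structural description through bridge-depth [5]. We do not know an analogous parameter for $d$-COC with $d\ge2$.

Finally, a dichotomy for all families of connected forbidden minors remains open. The forbidden star enters our kernel through Observation 1. Without it, an optimal solution may leave unboundedly many edges between $X$ and $G-X$. The case of a single forbidden path seems a good next step.

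## References

1. S. Arnborg, J. Lagergren, D. Seese. Easy problems for tree-decomposable graphs. *J. Algorithms*, 1991.
2. H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. M. Thilikos. (Meta) kernelization. *J. ACM*, 2016.
3. H. L. Bodlaender, B. M. P. Jansen, S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM J. Discrete Math.*, 2014.
4. M. Bougeret, E. Brandwein, I. Sau. Kernelization dichotomies for hitting minors under structural parameterizations. *STACS*, 2026. arXiv:2512.13210.
5. M. Bougeret, B. M. P. Jansen, I. Sau. Bridge-depth characterizes which minor-closed structural parameterizations of Vertex Cover admit a polynomial kernel. *SIAM J. Discrete Math.*, 2022.
6. M. Bougeret, B. M. P. Jansen, I. Sau. Kernelization dichotomies for hitting subgraphs under structural parameterizations. *ICALP*, 2024.
7. M. Bougeret, I. Sau. How much does a treedepth modulator help to obtain polynomial kernels beyond sparse graphs? *IPEC*, 2017. arXiv:1609.08095.
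8. B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Inform. Comput.*, 1990.
9. D. Dekker, B. M. P. Jansen. Kernelization for Feedback Vertex Set via elimination distance to a forest. *Discrete Appl. Math.*, 2024.
10. H. Dell, D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM*, 2014.
11. H. Donkers, B. M. P. Jansen. A Turing kernelization dichotomy for structural parameterizations of $\mathcal F$-minor-free deletion. *J. Comput. Syst. Sci.*, 2021.
12. F. V. Fomin, D. Lokshtanov, S. Saurabh, M. Zehavi. *Kernelization: Theory of Parameterized Preprocessing*. Cambridge University Press, 2019.
13. A. Ghazy, J. Greilhuber, T. A. Hartmann. Exploring minimal blocking sets for kernelization lower bounds for $\mathcal F$-Minor Deletion. *IPEC*, 2026. arXiv:2610.18719.
14. J. Greilhuber, R. Sharma. Component Order Connectivity admits no polynomial kernel parameterized by the distance to subdivided comb graphs. *IPEC*, 2024.
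15. J. Greilhuber, R. Sharma. A dividing line for structural kernelization of Component Order Connectivity via distance to bounded pathwidth. *MFCS*, 2026. arXiv:2603.22240.
16. E.-M. C. Hols, S. Kratsch, A. Pieterse. Elimination distances, blocking sets, and kernels for Vertex Cover. *SIAM J. Discrete Math.*, 2022.
17. B. M. P. Jansen, H. L. Bodlaender. Vertex cover kernelization revisited: Upper and lower bounds for a refined parameter. *Theory Comput. Syst.*, 2013.
18. B. M. P. Jansen, A. Pieterse. Polynomial kernels for hitting forbidden minors under structural parameterizations. *Theoret. Comput. Sci.*, 2020.
19. S. Kratsch. Co-nondeterminism in compositions: A kernelization lower bound for a Ramsey-type problem. *ACM Trans. Algorithms*, 2014.
20. J. M. Lewis, M. Yannakakis. The node-deletion problem for hereditary properties is NP-complete. *J. Comput. Syst. Sci.*, 1980.
21. N. Robertson, P. D. Seymour. Graph minors I, XIII and XX. *J. Combin. Theory Ser. B*, 1983, 1995 and 2004.
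22. I. Simon. Factorization forests of finite height. *Theoret. Comput. Sci.*, 1990.
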